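\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{satz}{Theorem}
\renewcommand{\thesatz}{\Alph{satz}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Is}{\mathrm{Is}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\bs}{\mathcal{B}}
\newcommand{\aL}{\mathfrak{a}}
\newcommand{\Hd}{\mathrm{Hd}}
\newcommand{\Hdim}{\dim_{\mathrm{Hd}}}
\newcommand{\Lrad}{L_\Gamma^{rad}}
\newcommand{\Lray}{L_\Gamma^{ray}}
\newcommand{\Lur}{L_\Gamma^{ur}}
\newcommand{\hd}{\widehat\delta}

\title{\sc Dimension of radial limit sets and densities of every slope for products of Hadamard spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

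\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a discrete isometry group of a product of locally compact Hadamard spaces, containing two elements which are independent and rank one in every factor. G.~Link bounded the Hausdorff dimension of the radial limit set of slope $\theta$ by the exponent of growth $\delta_\theta(\Gamma)$, with equality for regular slopes of radially cocompact groups. We prove equality for every such $\Gamma$ of finite critical exponent and every slope in the limit set, and we determine the dimension when the critical exponent is infinite. Inside the limit cone, the rays which stay close to the orbit already have this dimension; on its boundary this can fail. We also decide for which slopes generalized Patterson-Sullivan measures exist. As an application we compute the dimension of the directional limit sets of self-joinings with any number of factors, which answers a question of Kim, Minsky and Oh. The dimension formula holds as well for all Zariski dense discrete subgroups of semisimple Lie groups.
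\end{abstract}

\section{Introduction}

Let $X=X_1\times\dots\times X_r$ be a product of locally compact Hadamard spaces $(X_i,d_i)$ with the $\ell^2$-metric $d$, and fix a base point $o=(o_1,\dots,o_r)$. A geodesic ray in $X$ moves with a constant speed $\theta_i$ in the factor $X_i$. The vector $\theta\in E:=\{\theta\in\RR^r_{\ge0}:\|\theta\|=1\}$ depends only on the endpoint of the ray and is called its \emph{slope}. We put $I(\theta):=\{i:\theta_i>0\}$ and call $\theta$ \emph{regular} if $I(\theta)=\{1,\dots,r\}$, and \emph{singular} otherwise. The set $\partial X_\theta$ of boundary points of slope $\theta$ is identified with $\prod_{i\in I(\theta)}\partial X_i$.

We consider a group $\Gamma\subset\Is(X_1)\times\dots\times\Is(X_r)$ which acts properly discontinuously and contains two elements $g,h$ such that $g_i,h_i$ are independent rank one isometries for each $i$. Its limit set is $L_\Gamma:=\overline{\Gamma o}\cap\partial X$. In negative curvature, the conformal densities of Patterson \cite{P} and Sullivan \cite{Su} relate the size of the limit set to the growth of the orbit. Bishop and Jones \cite{BJ} showed that the radial limit set of every non-elementary Kleinian group has dimension equal to the critical exponent. In higher rank each slope has to be measured separately; see Burger \cite{Bu}, Quint \cite{Q1,Q2} and Link \cite{L04}.

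The present setting was studied by Link in \cite{L11} for $r=2$. She constructed densities for regular slopes with positive exponent of growth, and she bounded the dimension of the radial limit set of each slope from above. Equality was obtained for such slopes when $\Gamma$ is \emph{radially cocompact}, which means that all rays from $o$ to radial limit points stay within a fixed distance of $\Gamma o$. This left open the main examples of \cite{L11}, the Kac-Moody groups over finite fields acting on their twin buildings. The results on densities, but not those on dimension, were extended to arbitrary $r$ in \cite{L15}. Our main result, Theorem~\ref{C}, gives the dimension for all groups and all slopes.

For $x,y\in X$ let $H(x,y):=(d_i(x_i,y_i))_i$ be the distance vector, and write $H(\gamma):=H(o,\gamma o)$ and $|\gamma|:=d(o,\gamma o)$. The \emph{limit cone} $\ell_\Gamma$ consists of all limits of sequences $t_nH(\gamma_n)$ with $t_n\searrow0$ and $\gamma_n\in\Gamma$. The slopes which occur in $L_\Gamma$ form the set $E_\Gamma:=E\cap\ell_\Gamma$. We put
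\[\Gamma(\theta,\eps,n):=\big\{\gamma\in\Gamma:\ n-1<|\gamma|\le n,\ \big\|H(\gamma)/|\gamma|-\theta\big\|<\eps\big\}.\]

\begin{df}[\cite{L10,L16}]\label{defdelta}
The \emph{exponent of growth} of slope $\theta$ is
\[\delta_\theta(\Gamma):=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log\#\Gamma(\theta,\eps,n).\]
\end{df}

The maximum of these numbers is the critical exponent $\delta(\Gamma)\in[0,\infty]$. We will also need to count orbit points as they are seen in some of the factors. For $\emptyset\ne J\subseteq\{1,\dots,r\}$ let $d_J:=\max_{j\in J}d_j$, and let $N_J(A)$ be the largest cardinality of a subset of $A\subset\Gamma$ whose orbit points have mutual $d_J$-distance at least $1$. Replacing $\#$ by $N_J$ in Definition~\ref{defdelta} gives a number $\delta^J_\theta(\Gamma)$, and we set $\hd_\theta(\Gamma):=\delta_\theta^{I(\theta)}(\Gamma)$. By Lemma~\ref{compare},
\begin{equation}\label{hat}
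\hd_\theta(\Gamma)=\delta_\theta(\Gamma)\qquad\text{if $\theta$ is regular or $\delta(\Gamma)<\infty$.}
\end{equation}
The projection $\Gamma_I$ of $\Gamma$ to the factors in $I$ need not be discrete. For such a group we define $\delta_\theta$ and $\delta$ by counting orbit points which are separated in the whole space on which it acts, as in the modified Poincar\'e exponent of \cite{DSU}.

\begin{df}[\cite{L11,L15}]
Let $b\in\RR^r$ with $b_i=0$ for $i\notin I(\theta)$. A \emph{$(b,\theta)$-density} is a family $(\mu_x)_{x\in X}$ of finite non-zero Borel measures on $L_\Gamma\cap\partial X_\theta$ such that $\gamma_*\mu_x=\mu_{\gamma x}$ for $\gamma\in\Gamma$ and
\[\frac{d\mu_x}{d\mu_o}(\eta)=\exp\sum_{i\in I(\theta)}b_i\,\bs_{\eta_i}(o_i,x_i),\]
where $\bs$ denotes the Busemann function.
\end{df}

We first settle the existence of these densities.

\begin{satz}\label{A}
Let $\theta\in E_\Gamma$ and $I=I(\theta)$. A $(b,\theta)$-density exists for some $b$ if and only if $\delta(\Gamma_I)<\infty$. In this case
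\[\inf\{\langle b,\theta\rangle:\ \text{a $(b,\theta)$-density exists}\}=\delta_\theta(\Gamma_I),\]
and the infimum is attained if $\theta$ lies in the relative interior of the limit cone of $\Gamma_I$.
\end{satz}

The finiteness condition, which is tacit in \cite{L11,L15}, holds whenever the factors have cocompact isometry groups or are manifolds with curvature bounded below. For regular slopes in the relative interior of $\ell_\Gamma$, Theorem~\ref{A} is essentially contained in those papers. What is new is the treatment of singular slopes and of the boundary of the cone.

\begin{df}
A point $\xi\in\partial X_\theta$ is a \emph{radial limit point} if there is a sequence $\gamma_no\to\xi$ whose projection to $X_i$ stays at bounded distance from the ray $[o_i,\xi_i]$ for every $i\in I(\theta)$. Let $\sigma_\xi$ be the ray from $o$ to $\xi$. We call $\xi$ a \emph{ray limit point} if $\liminf_{t\to\infty}d(\sigma_\xi(t),\Gamma o)<\infty$, and a \emph{uniform} ray limit point if $\sup_td(\sigma_\xi(t),\Gamma o)<\infty$. The corresponding sets are denoted by $\Lrad\supseteq\Lray\supseteq\Lur$.
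\end{df}

The next result is known for regular slopes, with the additional assumption $\delta_\theta(\Gamma)>0$ in the last assertion \cite[Theorems C, D, E]{L15}.

\begin{satz}\label{B}
Let $\theta\in E_\Gamma$ be arbitrary and $\mu$ a $(b,\theta)$-density. Then $\hd_\theta(\Gamma)\le\langle b,\theta\rangle$, with equality if $\mu_o(\Lrad)>0$. No radial limit point is an atom of $\mu_o$.
\end{satz}

As in \cite{L11}, Hausdorff dimension refers to Knieper's balls in $\partial X$ (see \cite{Kn} and Section~\ref{sHd}). We can now state the main theorem.

\begin{satz}\label{C}
For every $\theta\in E_\Gamma$ we have
\[\Hdim(\Lrad\cap\partial X_\theta)=\hd_\theta(\Gamma).\]
In particular, the dimension equals $\delta_\theta(\Gamma)$ if $\theta$ is regular or $\delta(\Gamma)<\infty$. More generally, for $\emptyset\ne\Theta\subseteq E_\Gamma$ the radial limit points with slope in $\Theta$ form a set of dimension $\sup_{\theta\in\Theta}\hd_\theta(\Gamma)$.
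\end{satz}

So the equality of \cite[Theorem G]{L11} holds for the Kac-Moody groups considered there, and for all their slopes. Example~\ref{ex3} shows that $\hd_\theta$ cannot be replaced by $\delta_\theta$ in the one remaining case, a singular slope with $\delta(\Gamma)=\infty$. Inside the limit cone a much smaller set has the same dimension.

\begin{satz}\label{D}
If $\theta\in E$ lies in the relative interior of $\ell_\Gamma$, then
\[\Hdim(\Lur\cap\partial X_\theta)=\Hdim(\Lray\cap\partial X_\theta)=\delta_\theta(\Gamma).\]
Moreover, $\Hdim\Lur=\Hdim\Lray=\Hdim\Lrad=\delta(\Gamma)$.
\end{satz}

The condition on $\theta$ cannot be dropped: in Example~\ref{ex1} there is a regular slope with $\delta_\theta(\Gamma)>0$ and no ray limit point.

If the factors are CAT$(-1)$ and $\theta$ is regular, one can also measure $\partial X_\theta$ by the maximum of the visual metrics $e^{-(\xi_i|\eta_i)_{o_i}}$. We write $\dim_{\rm vis}$ for the resulting Hausdorff dimension.

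\begin{satz}\label{E}
Let all $X_i$ be {\rm CAT}$(-1)$ and let $\theta\in E_\Gamma$ be regular. Then
\[\frac{\delta_\theta(\Gamma)}{\max_i\theta_i}\le\dim_{\rm vis}(\Lrad\cap\partial X_\theta)\le\frac{\delta_\theta(\Gamma)}{\min_i\theta_i}.\]
The upper bound is attained if $\Gamma$ acts properly on a factor $X_j$ with $\theta_j=\min_i\theta_i$. For $\theta$ in the relative interior of $\ell_\Gamma$ the same statements hold for $\Lray$ and $\Lur$.
\end{satz}

Kim, Minsky and Oh \cite{KMO} proved these two bounds for the ray limit sets of self-joinings of convex cocompact groups of real hyperbolic spaces. Their lower bound requires $r\le3$, and they asked whether it holds for all $r$. Self-joinings act properly on every factor, so Theorem~\ref{E} answers this question and shows that the dimension is always $\delta_\theta(\Gamma)/\min_i\theta_i$. Without the properness assumption we obtain only the two bounds.

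Finally, our method removes radial cocompactness from the corresponding theorem of \cite{L04} for symmetric spaces. There $\delta_\theta(\Gamma)$ is the value of Quint's growth indicator at $\theta$; the definitions are recalled in Section~\ref{sSym}.

\begin{satz}\label{F}
Let $X=G/K$ be a symmetric space of non-compact type and $\Gamma\subset G$ discrete and Zariski dense. Then $\Hdim(\Lrad\cap\partial X_\theta)=\delta_\theta(\Gamma)$ for every unit vector $\theta$ in the limit cone, and the conclusions of Theorem~\ref{D} hold.
\end{satz}

A Patterson-Sullivan measure may give no mass to $\Lrad$, so we do not use these measures for the lower bounds. Instead we build Cantor sets in the manner of \cite{BJ}, inside one semigroup on which $H$ is almost additive. Such semigroups go back to Abels, Margulis and Soifer \cite{AMS} and Benoist \cite{Be}. Related tools are the generic products of \cite{Q1,L16}, Yang's extension lemma \cite{Y} and the simultaneously contracting elements of \cite{CW}. Free semigroups of almost full critical exponent were constructed by Yang \cite{Y} and, in Zariski dense groups, by Skenderi \cite{Sk}. To obtain an exact slope we change the alphabet along the word, a device used for other purposes by Mj and Yang \cite{MY}. To keep a word near a single ray we insert correcting letters.

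Section~\ref{sPre} collects facts on Hadamard spaces, and Section~\ref{sProd} constructs the semigroup. Section~\ref{sGrowth} deals with the exponent of growth and contains the examples. Densities are constructed in Section~\ref{sPS} and studied in Section~\ref{sProp}, where Theorems~\ref{A} and~\ref{B} are proved. Theorems~\ref{C}, \ref{D} and~\ref{E} are proved in Section~\ref{sHd}, which is independent of Sections~\ref{sPS} and~\ref{sProp}. Theorem~\ref{F} is proved in Section~\ref{sSym}.

\section{Preliminaries}\label{sPre}

Let $Y$ be a locally compact Hadamard space with base point $o$; see \cite{Ba,BH} for the following facts. The space $\overline Y=Y\cup\partial Y$ is compact and metrizable. The locally compact group $\Is(Y)$ acts properly on $Y$ and continuously on $\overline Y$. For $x\in Y$ and $z\in\overline Y$ we denote by $[x,z]$ the geodesic segment or ray from $x$ to $z$, and by $\sigma_\xi$ the unit speed parametrization of $[o,\xi]$. The function $z\mapsto d(x,z)-d(y,z)$ extends continuously to $\overline Y$, and its value at $\xi\in\partial Y$ is $\bs_\xi(x,y)$.

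The triangle inequality and the convexity of the distance function give the following.
\begin{itemize}
\item[(H1)] If $\xi\in\partial Y$ and $d(p,[x,\xi])\le C$, then $0\le d(x,p)-\bs_\xi(x,p)\le2C$. For $x=o$ we also have $d\big(p,\sigma_\xi(d(o,p))\big)\le2C$.
\item[(H2)] For $\xi,\eta\in\partial Y$ the function $t\mapsto d(\sigma_\xi(t),\sigma_\eta(t))$ is non-decreasing.
\item[(H3)] If $p_n\in Y$ converges to $\xi\in\partial Y$, $z_n\in\overline Y$, and $d(p_n,[o,z_n])$ is bounded, then $z_n\to\xi$.
\end{itemize}

An isometry $h$ is \emph{rank one} if it translates a geodesic which does not bound a flat half-plane. The forward and backward endpoints of this geodesic are denoted by $h^+$ and $h^-$. Two rank one isometries are \emph{independent} if they have no such endpoint in common.

\begin{lem}[{\cite[Lemmas III.3.1 and III.3.3]{Ba}}]\label{rankone}
Let $h$ be a rank one isometry of $Y$.
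\begin{itemize}
\item[(a)] There are $c>0$ and disjoint open neighborhoods $U^\pm\subset\overline Y$ of $h^\pm$ such that $d(o,[x,z])\le c$ for all $x\in U^-\cap Y$ and $z\in U^+$.
\item[(b)] If $W^\pm\subset\overline Y$ are neighborhoods of $h^\pm$, then $h^N(\overline Y\setminus W^-)\subset W^+$ and $h^{-N}(\overline Y\setminus W^+)\subset W^-$ for all large $N$.
\end{itemize}
\end{lem}

\section{Products of Hadamard spaces}\label{sProd}

In Sections~\ref{sProd} to~\ref{sHd}, $\Gamma$ is any subgroup of $\Is(X_1)\times\dots\times\Is(X_r)$ containing elements $g,h$ as in the introduction. We do not assume it to be discrete unless we say so; hence everything applies to the projections $\Gamma_I$. For $z\in\overline X_i$ we write $\gamma z$ instead of $\gamma_iz$. We put $\Gamma_0:=\langle g,h\rangle$.

\begin{lem}\label{avoid}
Given points $\zeta_i\in\partial X_i$ and finite sets $Q_i\subset\partial X_i$, there is $p\in\Gamma_0$ with $p\zeta_i\notin Q_i$ for all $i$.
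\end{lem}
\begin{proof}
The point $\zeta_i$ differs from both of $g_i^\pm$ or from both of $h_i^\pm$, so its $\Gamma_0$-orbit is infinite by Lemma~\ref{rankone}(b). Hence the elements $p$ which violate the conclusion form a finite union of cosets of subgroups of infinite index. By B.~H.~Neumann's lemma \cite{N}, no group is such a union.
\end{proof}

We choose $c$ and $U_i^\pm$ as in Lemma~\ref{rankone}(a) for the isometries $h_i$, and shrink $U_i^\pm$ so that they miss the closed ball of radius $2c+1$ about $o_i$. Then
\[S:=\big\{a\in\Gamma:\ a(U_i^+\cup\{o_i\})\subset U_i^+\ \text{and}\ a^{-1}(U_i^-\cup\{o_i\})\subset U_i^-\ \text{for all }i\big\}\]
is a semigroup.

\begin{prp}\label{semigroup}
\begin{itemize}
\item[(a)] There is a finite set $\Lambda\subset\Gamma$ such that $\Lambda\gamma\Lambda$ meets $S$ for every $\gamma\in\Gamma$.
\item[(b)] If $a\in S$ and $z\in U_i^+$, then $d_i(ao_i,[o_i,az])\le c$.
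\item[(c)] For $a,a'\in S$ we have $H_i(a)+1\le H_i(a)+H_i(a')-2c\le H_i(aa')\le H_i(a)+H_i(a')$.
\end{itemize}
\end{prp}
\begin{proof}
Since $a^{-1}o_i\in U_i^-$, (b) follows from Lemma~\ref{rankone}(a). Taking $z=a'o_i$ and using $H_i(a')\ge2c+1$ gives (c).

Suppose that (a) fails. As $\Gamma_0$ is countable, there is a sequence $(\gamma_n)\subset\Gamma$ such that for any $f,f'\in\Gamma_0$ we have $f\gamma_nf'\notin S$ for all large $n$. After passing to a subsequence, each factor is of one of two types:
\begin{itemize}
\item[(1)] $\gamma_{n,i}$ converges to an isometry $\gamma_{\infty,i}$ of $X_i$;
\item[(2)] $\gamma_no_i\to x_i\in\partial X_i$ and $\gamma_n^{-1}o_i\to y_i\in\partial X_i$.
\end{itemize}
By Lemma~\ref{avoid} there is $p\in\Gamma_0$ with $ph_i^+\ne y_i$ in all factors of type (2). In the factors of type (1) we put $x_i:=\gamma_{\infty,i}\,ph_i^+$. We then choose $q\in\Gamma_0$ with $qx_i\ne h_i^-$ for all $i$, and set $\beta_n:=q\gamma_np$.

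We claim that $\beta_{n_k}z_k\to qx_i$ whenever $n_k\to\infty$ and $z_k\to h_i^+$ in $\overline X_i$. In type (1) this follows from continuity. In type (2) we have $\beta_n^{-1}o_i\to p^{-1}y_i\ne h_i^+$, so we may fix $m$ with $h^{-m}p^{-1}y_i\in U_i^-$. For large $k$ we have $h^{-m}\beta_{n_k}^{-1}o_i\in U_i^-$ and $h^{-m}z_k\in U_i^+$, and therefore $[\beta_{n_k}^{-1}o_i,z_k]$ passes within distance $c$ of $h^mo_i$. So $[o_i,\beta_{n_k}z_k]$ passes at bounded distance from $\beta_{n_k}o_i$. These points converge to $qx_i$, and the claim follows from (H3).

Since $qx_i\ne h_i^-$, the claim yields neighborhoods $W_i^\pm$ of $h_i^\pm$ with $\beta_nW_i^+\cap W_i^-=\emptyset$ for all large $n$. By Lemma~\ref{rankone}(b) we can fix $N$ such that
\[h^{\pm N}(U_i^\pm\cup\{o_i\})\subset W_i^\pm,\qquad h^{\pm N}(\overline X_i\setminus W_i^\mp)\subset U_i^\pm\qquad\text{for all }i.\]
Then $h^N\beta_nh^N\in S$ for all large $n$, which is a contradiction.
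\end{proof}

With $c_1:=2c\sqrt r$, part (c) gives
\begin{equation}\label{additive}
\|H(aa')-H(a)-H(a')\|\le c_1\qquad(a,a'\in S).
\end{equation}

Now let $(a_n)\subset S$ and $w_n:=a_1\cdots a_n$. By (c) we have $H_i(w_n)\to\infty$, and by (b) the point $w_no_i$ lies within distance $c$ of $[o_i,w_mo_i]$ for all $m>n$. So any accumulation point $\xi_i\in\partial X_i$ of $(w_mo_i)$ satisfies
\begin{equation}\label{track}
d_i(w_no_i,[o_i,\xi_i])\le c\qquad\text{for all }n,
\end{equation}
and consequently $w_no_i\to\xi_i$. The next lemma shows that two products move apart once they differ in one letter.

\begin{lem}\label{separate}
Let $w\in S\cup\{e\}$ and $a,a'\in S$ with $\|H(a)-H(a')\|\le1$.
\begin{itemize}
\item[(a)] Suppose that the rays $[o_i,\xi]$ and $[o_i,\xi']$ pass within distance $c$ of $wao_i$ and $wa'o_i$ respectively. Then for all $t\ge H_i(wa)$
\[d_i(\sigma_\xi(t),\sigma_{\xi'}(t))\ge d_i(ao_i,a'o_i)-6c-1.\]
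\item[(b)] If $x,x'\in S\cup\{e\}$ and $d_i(waxo_i,wa'x'o_i)<1$, then $d_i(ao_i,a'o_i)<10c+3$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Put $t_0:=H_i(wa)$. Then $|H_i(wa')-t_0|\le2c+1$. By (H1), $\sigma_\xi(t_0)$ lies within $2c$ of $wao_i$, and $\sigma_{\xi'}(t_0)$ lies within $4c+1$ of $wa'o_i$. Now apply (H2).

(b) Take $\xi=waxh_i^+$, $\xi'=wa'x'h_i^+$ and $t=H_i(wax)$. By Proposition~\ref{semigroup}(b) the hypothesis of (a) holds, and the two rays also pass within distance $c$ of $waxo_i$ and $wa'x'o_i$. So (H1) gives $d_i(\sigma_\xi(t),\sigma_{\xi'}(t))<4c+2$, and the assertion follows from (a).
\end{proof}

\section{The exponent of growth}\label{sGrowth}

From now on $\delta_\theta:=\delta_\theta^{\{1,\dots,r\}}(\Gamma)$. Each function $\theta\mapsto\delta^J_\theta$ is upper semi-continuous, non-negative on $E_\Gamma$ and equal to $-\infty$ elsewhere. By compactness of $E$ we have $\delta(\Gamma)=\max_\theta\delta_\theta$. The first lemma shows that our convention agrees with Definition~\ref{defdelta} for discrete groups, and it proves (\ref{hat}).

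\begin{lem}\label{compare}
Let $\Gamma$ be discrete. Suppose that $\Gamma$ acts properly on $\prod_{j\in J}X_j$, or that $J\supseteq I(\theta)$ and $\delta(\Gamma)<\infty$. Then $\delta^J_\theta$ equals the number in Definition~\ref{defdelta}.
\end{lem}
\begin{proof}
For $\gamma\in\Gamma(\theta,\eps,n)$ we count the $\gamma'\in\Gamma(\theta,\eps,n)$ with $d_J(\gamma o,\gamma'o)<1$. In the first case their number is uniformly bounded. In the second case they satisfy $|\gamma^{-1}\gamma'|\le\sqrt r+2\eps n$, so there are $O(e^{2(\delta(\Gamma)+1)\eps n})$ of them. Letting $\eps\to0$ gives the assertion.
\end{proof}

\begin{df}
A \emph{$(J,D)$-alphabet} is a finite non-empty set $A\subset S$ such that $H(A)$ has diameter at most $1$ and $d_J(ao,a'o)>D$ for all distinct $a,a'\in A$. We fix an element $v\in H(A)$ and call it the \emph{vector} of $A$.
\end{df}

\begin{lem}\label{alphabet}
Let $\theta\in E_\Gamma$, $s<\delta_\theta^J$ and $D,\eps>0$. Then there is a $(J,D)$-alphabet $A$ whose vector $v$ satisfies
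\[\|v\|>1/\eps,\qquad\big\|v/\|v\|-\theta\big\|<\eps,\qquad\log\#A\ge s\|v\|.\]
\end{lem}
\begin{proof}
Let $s<s'<\delta_\theta^J$ and $R:=\max_{f\in\Lambda}|f|$. For infinitely many $n$, the set $\Gamma(\theta,\eps/2,n)$ has a subset with at least $e^{s'n}$ elements whose orbit points are $1$-separated for $d_J$. All balls of a given radius about orbit points are isometric and compact. So a fixed proportion of this subset has mutual $d_J$-distances greater than $D+2R$. For a fixed proportion of the remaining elements $\gamma$, the same pair $f,f'\in\Lambda$ gives $f\gamma f'\in S$.

The elements $f\gamma f'$ have mutual $d_J$-distances greater than $D$, and $\|H(f\gamma f')-H(\gamma)\|\le2R$. Their distance vectors lie in a union of $O(n^r)$ sets of diameter $1$. For large $n$ the most populated of these sets provides $A$.
\end{proof}

We put $\Psi(v):=\|v\|\,\delta_{v/\|v\|}$ for $v\in\ell_\Gamma\setminus\{0\}$, and $\Psi(0):=0$. For discrete groups the next proposition is due to Link \cite{L10,L16}, following Quint \cite{Q1}. We include a proof because we need it for the groups $\Gamma_I$.

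\begin{prp}\label{concave}
The cone $\ell_\Gamma$ is convex, and $\Psi(u+u')\ge\Psi(u)+\Psi(u')$ for $u,u'\in\ell_\Gamma$.
\end{prp}
\begin{proof}
Let $u,u'\ne0$, $s<\delta_{u/\|u\|}$ and $s'<\delta_{u'/\|u'\|}$. Lemma~\ref{alphabet}, with all factors and $D=10c+3$, gives alphabets $A,A'$ with vectors $v,v'$ for these two slopes. For large $T$ we form all products of $\lfloor T\|u\|/\|v\|\rfloor$ letters of $A$ followed by $\lfloor T\|u'\|/\|v'\|\rfloor$ letters of $A'$. Their orbit points are $1$-separated by Lemma~\ref{separate}(b), and their number is at least $\exp\big(T(s\|u\|+s'\|u'\|)-O(1)\big)$.

By (\ref{additive}) their distance vectors lie within $C\eps T+O(1)$ of $T(u+u')$, where $C$ does not depend on $\eps$. In particular they occupy $O(T)$ shells $\{n-1<|\gamma|\le n\}$. Letting $T\to\infty$ and then $\eps\to0$, we obtain $u+u'\in\ell_\Gamma$ and $\Psi(u+u')\ge s\|u\|+s'\|u'\|$.
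\end{proof}

The cone $\ell_\Gamma$ contains the vector of translation lengths of $h$, all of whose coordinates are positive. Hence every slope in its relative interior is regular.

\begin{lem}\label{approx}
Every vector in $H(S)$ lies within distance $c_1$ of $\ell_\Gamma$. Conversely, for every $\eta>0$ there is $R>0$ such that each $z\in\ell_\Gamma$ lies within distance $\eta\|z\|+R$ of a vector in $H(S)$.
\end{lem}
\begin{proof}
By (\ref{additive}) the limit $\lambda(a):=\lim_nH(a^n)/n\in\ell_\Gamma$ exists for $a\in S$, and $\|\lambda(a)-H(a)\|\le c_1$. This proves the first assertion. Together with Proposition~\ref{semigroup}(a) it shows that the directions of the non-zero vectors $\lambda(a)$ are dense in $E_\Gamma$. We choose finitely many $a$ for which these directions are $\eta$-dense. The second assertion follows by taking powers of these elements, since $\|H(a^m)-m\lambda(a)\|\le c_1$ for all $m\ge1$.
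\end{proof}

We end this section with three examples on products of trees. Let $P=\bigoplus_{n\ge1}\ZZ/2\ZZ$, let $P_n$ be the sum of the first $n$ summands, and let $P'$ be a copy of $P$. We say that the $2^{n-1}$ elements of $P_n\setminus P_{n-1}$, and their copies in $P'$, have \emph{level} $n$. The group $\Delta:=P*P'$ is the fundamental group of the line of groups with vertex groups
\[\dots,\ P_2',\ P_1',\ \{e\},\ P_1,\ P_2,\ \dots,\]
in which each edge carries the smaller of the two adjacent groups.

Given $0=t_0<t_1<t_2<\dots\to\infty$, we give the edges between levels $n-1$ and $n$ the length $t_n-t_{n-1}$. The Bass-Serre tree becomes a locally compact Hadamard space $T(t_n)$ on which $\Delta$ acts properly. If $o$ is the vertex of level $0$, and the syllables of the reduced form of $\gamma$ have levels $n_1,\dots,n_m$, then
\[d(o,\gamma o)=2(t_{n_1}+\dots+t_{n_m}).\]
For distinct non-trivial $a,b\in P$ and non-trivial $a'\in P'$, the elements $aa'$ and $ba'$ are independent rank one isometries of each of these trees.

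\begin{ex}\label{ex1}
Let $\Gamma=\Delta$ act diagonally on $T(n)\times T(n+\sqrt n)$, and let $\theta=(1,1)/\sqrt2$. The elements of $P$ show that $\delta_\theta\ge(\log2)/(2\sqrt2)$. However, $H_2(\gamma)-H_1(\gamma)=2\sum_k\sqrt{n_k}$ is bounded only on finite subsets of $\Gamma$, while it is bounded on the orbit points near any ray of slope $\theta$. So $\Lray\cap\partial X_\theta$ is empty, although $\Lrad\cap\partial X_\theta$ has positive dimension by Theorem~\ref{C}.
\end{ex}

\begin{ex}\label{ex2}
Let $\Gamma=\Delta$ act diagonally on $T(t_n)\times T(\sqrt n)$, where $2t_n=(n-1)\log2+2\log n+1$ for $n\ge1$. Then $\sum_n2^{n-1}e^{-2t_n}=\pi^2/(6e)<1$. Hence $\sum_\gamma e^{-H_1(\gamma)}<\infty$ and $\delta(\Gamma)\le1$. The elements of $P$ give $\delta_{(1,0)}\ge1$. So the critical exponent is attained at a singular slope, a situation for which no example was known in \cite{L11}. The use of a convergent free factor follows \cite{DOP}.
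\end{ex}

\begin{ex}\label{ex3}
Let $\Gamma=\Delta\times\Delta$ act on $T(n)\times T(\sqrt n)$. In the second factor the number of orbit points within distance $\eps n$ of $o$ grows faster than exponentially in $n$, so $\delta_{(1,0)}=\infty$. On the other hand $\hd_{(1,0)}\le\log2$, since $T(n)$ has edges of length $1$ and valence at most $3$.
\end{ex}

\section{The generalized Patterson-Sullivan construction}\label{sPS}

For $\emptyset\ne J\subseteq\{1,\dots,r\}$ put $\partial_J:=\prod_{j\in J}\partial X_j$. Let $F_J\subset\partial_J$ be the set of those limits of sequences $(\gamma_no_j)_{j\in J}$ which lie in $\partial_J$. It contains $h^+:=(h_j^+)_{j\in J}$.

\begin{lem}\label{minimal}
Every non-empty closed $\Gamma$-invariant set $Z\subset\partial_J$ contains $F_J$. In particular $L_\Gamma\cap\partial X_\theta=F_{I(\theta)}$ for all $\theta\in E_\Gamma$.
\end{lem}
\begin{proof}
By Lemma~\ref{avoid}, $Z$ contains a point with no coordinate equal to $h_j^-$. Applying powers of $h$ gives $h^+\in Z$. Suppose that $\gamma_no_j\to\xi_j\in\partial X_j$ for $j\in J$. Along a subsequence we have $a_n:=f\gamma_nf'\in S$ with fixed $f,f'$. Then $a_nh^+\to f\xi$ by Proposition~\ref{semigroup}(b) and (H3), so $\xi\in Z$. For the last assertion take $Z=L_\Gamma\cap\partial X_\theta$, which is clearly contained in $F_{I(\theta)}$.
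\end{proof}

Let $b\in\RR^J\subset\RR^r$. We call a probability measure $\mu$ on $\partial_J$ \emph{$b$-conformal} if
\[\frac{d\gamma_*\mu}{d\mu}(\eta)=\exp\sum_{j\in J}b_j\,\bs_{\eta_j}(o_j,\gamma o_j)\qquad(\gamma\in\Gamma).\]
By Lemma~\ref{minimal} and the cocycle identity, the assignment $(\mu_x)\mapsto\mu_o$ identifies the $(b,\theta)$-densities with $\mu_o(\partial X)=1$ and the $b$-conformal measures on $F_I$, where $\theta\in E_\Gamma$ and $I=I(\theta)$. The latter depend only on $\Gamma_I$. So it is enough to construct conformal measures on the product of all the boundaries, provided that non-discrete groups are allowed.

In the following proof the term $q$ is taken from \cite{L11}. Replacing the orbit by an invariant measure follows Burger and Mozes \cite{BM}.

\begin{prp}\label{construct}
Let $u\in E_\Gamma$ be regular. Suppose that $b\in\RR^r$ satisfies $\langle b,\cdot\rangle\ge\Psi$ on $\ell_\Gamma$, with equality at $u$. Then there is a $b$-conformal measure on $F_{\{1,\dots,r\}}$.
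\end{prp}
\begin{proof}
Let $m$ be the image under $\gamma\mapsto\gamma o$ of a left Haar measure on the closure of $\Gamma$ in $\prod_i\Is(X_i)$. It is a $\Gamma$-invariant Radon measure with support $\overline{\Gamma o}$. All balls of a given radius centered in $\overline{\Gamma o}$ have the same positive mass. Hence $\delta_\theta$ can be computed from the $m$-measures of the sets $\{x:n-1<d(o,x)\le n,\ \|H(o,x)/d(o,x)-\theta\|<\eps\}$.

Put $q(v):=\|v\|-\langle u,v\rangle$, $f(v):=\langle b,v\rangle+q(v)$ and $dm_0:=e^{-f(H(o,x))}\,dm(x)$. We have $\delta_u=f(u)$ and $\delta_\theta<f(\theta)$ for all $\theta\in E\setminus\{u\}$. For $\eta>0$ let
\[Z_\eta:=\big\{x\in X:\ d(o,x)\le1/\eta\ \text{ or }\ \|H(o,x)/d(o,x)-u\|\ge\eta\big\}.\]
Covering $E$ by finitely many small caps, we obtain the following.
\begin{itemize}
\item[(i)] The shells $K_n:=\{x:n-1<d(o,x)\le n\}$ satisfy $\limsup_n\frac1n\log m_0(K_n)=0$.
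\item[(ii)] For each $\eta>0$ there is $\eps_\eta>0$ with $C_\eta:=\int_{Z_\eta}e^{\eps_\eta d(o,x)}\,dm_0<\infty$.
\end{itemize}

For $\eps\in(0,1)$ we use (i) to choose an integer $R\ge\eps^{-2}$ with $m_0(K_R)\ge e^{-\eps R/2}$, and we set
\[\varphi_\eps(x):=\exp\big(-f(H(o,x))-\eps\,|d(o,x)-R|\big).\]
The measure $\varphi_\eps m$ is finite by (i), and its mass is at least $e^{-1-\eps R/2}$. Let $\nu_\eps$ be its normalization. For $\eps\le\eps_\eta$, (ii) gives $\int_{Z_\eta}\varphi_\eps\,dm\le C_\eta e^{-\eps R}$. Since $\eps R\ge1/\eps$, we get $\nu_\eps(Z_\eta)\to0$ as $\eps\to0$, for every $\eta$.

Let $\mu$ be a weak accumulation point of $\nu_\eps$ as $\eps\to0$, in the compact space $\prod_i\overline X_i$. As $u$ is regular, all coordinates of a point outside $Z_\eta$ are far from the base point when $\eta$ is small. So $\mu$ is supported in $F_{\{1,\dots,r\}}$.

By invariance of $m$, the density of $\gamma_*\nu_\eps$ with respect to $\nu_\eps$ is $\varphi_\eps(\gamma^{-1}x)/\varphi_\eps(x)$. Its logarithm equals
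\[\langle b,H(o,x)-H(\gamma o,x)\rangle+\big[q(H(o,x))-q(H(\gamma o,x))\big]+O(\eps|\gamma|).\]
The first term extends continuously to $\prod_i\overline X_i$, with value $\sum_ib_i\bs_{\xi_i}(o_i,\gamma o_i)$ at $\xi\in\prod_i\partial X_i$. The second term is bounded by $2|\gamma|$. Since $\nabla q(v)=v/\|v\|-u$, its supremum outside $Z_\eta$ tends to $0$ as $\eta\to0$. Passing to the limit shows that $\mu$ is $b$-conformal.
\end{proof}

\section{Properties of $(b,\theta)$-densities}\label{sProp}

We need the following form of the shadow lemma; compare \cite{L11,L15}. Put
\[\Omega:=\prod_{j\in J}(U_j^+\cap\partial X_j),\qquad\Sh_C(\gamma):=\{\eta\in\partial_J:\ d_j(\gamma o_j,[o_j,\eta_j])\le C\ \text{for all }j\in J\}.\]

\begin{lem}\label{shadow}
Let $\mu$ be a $b$-conformal measure on $\partial_J$.
\begin{itemize}
\item[(a)] $\mu(\Sh_C(\gamma))\le e^{2C\|b\|_1}e^{-\langle b,H(\gamma)\rangle}$ for all $\gamma\in\Gamma$.
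\item[(b)] $\mu(aZ)\ge e^{-2c\|b\|_1}e^{-\langle b,H(a)\rangle}\mu(Z)$ for $a\in S$ and Borel sets $Z\subset\Omega$.
\item[(c)] $\delta_u^J\le\langle b,u\rangle$ for all $u\in E_\Gamma$.
\end{itemize}
\end{lem}
\begin{proof}
On $\Sh_C(\gamma)$ we have $|\bs_{\eta_j}(o_j,\gamma o_j)-H_j(\gamma)|\le2C$ by (H1), so (a) follows from $\gamma_*\mu(\Sh_C(\gamma))\le1$. For $\eta\in\Omega$ the ray $[a^{-1}o_j,\eta_j]$ passes within distance $c$ of $o_j$, so $|\bs_{\eta_j}(o_j,a^{-1}o_j)+H_j(a)|\le2c$. As $\mu(aZ)=(a^{-1})_*\mu(Z)$, this gives (b).

By Lemma~\ref{minimal} the support of $\mu$ contains $h^+$, so $\mu(\Omega)>0$. Let $s<\delta_u^J$, and let $A$ be a $(J,6c+1)$-alphabet of slope close to $u$ as in Lemma~\ref{alphabet}, with vector $v$. The sets $a\Omega$, $a\in A$, are pairwise disjoint by Proposition~\ref{semigroup}(b) and Lemma~\ref{separate}(a). So (b) shows that $e^{s\|v\|-\langle b,v\rangle}$ is bounded independently of $A$. Letting $\eps\to0$ gives $s\le\langle b,u\rangle$.
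\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
As a vector in $\RR^I$, $\theta$ is a regular slope in the limit cone of $\Gamma_I$. By the discussion after Lemma~\ref{minimal} we may replace $\Gamma$ by $\Gamma_I$ and assume that $\theta$ is regular. If a $(b,\theta)$-density exists, then Lemma~\ref{shadow}(c) gives $\delta(\Gamma)\le\|b\|<\infty$ and $\delta_\theta\le\langle b,\theta\rangle$.

Conversely, let $\delta(\Gamma)<\infty$. Then $\Psi$ is finite, concave and homogeneous. So at every non-zero point of the relative interior of $\ell_\Gamma$ it has a supporting linear form, to which Proposition~\ref{construct} applies. This proves the theorem for $\theta$ in the relative interior.

For general $\theta$, fix a non-zero $u$ in the relative interior. For $t\in(0,1)$ let $b^t$ be a supporting form at $\theta^t:=(1-t)\theta+tu$, which also lies in the relative interior. Proposition~\ref{construct} provides a $b^t$-conformal measure, hence a $(b^t,\theta)$-density. Since $\langle b^t,u\rangle\ge\Psi(u)\ge0$, we have $(1-t)\langle b^t,\theta\rangle\le\Psi(\theta^t)$. Upper semi-continuity now gives $\limsup_{t\to0}\langle b^t,\theta\rangle\le\delta_\theta$.
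\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take $J=I(\theta)$ and normalize $\mu:=\mu_o$. The inequality is Lemma~\ref{shadow}(c). Suppose that it is strict. Let $\Gamma_n\subset\Gamma(\theta,\eps,n)$ be a maximal subset which is $1$-separated for $d_J$. For small $\eps$ we have $\sum_n\sum_{\gamma\in\Gamma_n}e^{-\langle b,H(\gamma)\rangle}<\infty$. For each radial limit point of slope $\theta$ there is an integer $C$ such that the point lies in $\bigcup_{\gamma\in\Gamma_n}\Sh_C(\gamma)$ for infinitely many $n$. So Lemma~\ref{shadow}(a) and the Borel-Cantelli lemma give $\mu(\Lrad)=0$.

Now suppose that a radial limit point $\xi$ is an atom, and let $(\gamma_n)$ be a sequence as in the definition. By Lemma~\ref{shadow}(a), $\langle b,H(\gamma_n)\rangle$ is bounded above. We may assume that $a_n:=f\gamma_nf'\in S$ with fixed $f,f'$. By Lemmas~\ref{avoid} and~\ref{rankone}(b) the orbit of $\xi$ contains two distinct points $\eta,\eta'\in\Omega$, and these are atoms as well.

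By Lemma~\ref{shadow}(b) the masses of $a_n\eta$ and $a_n\eta'$ are bounded away from $0$. Both sequences converge to $f\xi$ by (H3), and $a_n\eta\ne a_n\eta'$. So they contain infinitely many distinct points, which contradicts the finiteness of $\mu$.
\end{proof}

\section{Hausdorff dimension}\label{sHd}

Fix $\rho>0$. Following \cite{Kn,L11} we regard
\[B(\xi,t):=\{\eta\in\partial X:\ d(\sigma_\xi(t),\sigma_\eta(t))<\rho\}\]
as a ball of radius $e^{-t}$. For $Z\subset\partial X$ we put
\[\Hd^s(Z):=\lim_{T\to\infty}\inf\Big\{\sum_ke^{-st_k}:\ Z\subset\bigcup_kB(\xi_k,t_k),\ t_k\ge T\Big\}\]
and $\Hdim Z:=\inf\{s\ge0:\Hd^s(Z)<\infty\}$. The dimension of a countable union is the supremum of the dimensions. Our results hold for every choice of $\rho$.

We start with the upper bound, which refines \cite[Theorem F]{L11}.

\begin{prp}\label{upper}
Let $s>0$. The set of radial limit points whose slope $\theta$ satisfies $\hd_\theta<s$ has dimension at most $s$.
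\end{prp}
\begin{proof}
Fix $I$. For each $\theta$ with $I(\theta)=I$ and $\hd_\theta<s$ there is $\eps>0$ such that $N_I(\Gamma(\theta,\eps,n))\le e^{sn}$ for large $n$. Countably many of the corresponding $\eps$-balls cover all these slopes. So we may fix $\theta$, $\eps$ and an integer $C$, and consider only the following set $Z$. It consists of the radial limit points whose slope $\theta'$ satisfies $I(\theta')=I$ and $\|\theta'-\theta\|<\eps$, and which have a defining sequence within distance $C$ of the rays in the factors $i\in I$.

Let $\Gamma_n\subset\Gamma(\theta,\eps,n)$ be a maximal subset which is $1$-separated for $d_I$. Fix $\kappa\in(0,1)$ and put $t_n:=(1-\kappa)n$. If $\xi\in Z$ has slope $\theta'$, then for infinitely many $n$ there is $\gamma\in\Gamma_n$ with
\begin{equation}\label{cover}
H_i(\gamma)\ge t_n\theta'_i\quad\text{and}\quad d_i\big(\gamma o_i,\sigma_{\xi_i}(H_i(\gamma))\big)\le2C+2\qquad(i\in I).
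\end{equation}
Here we used (H1) and the fact that $\theta'_i>0$ for $i\in I$.

We divide each closed ball of radius $2C+2$ about $\gamma o_i$ into $M$ pieces of diameter less than $\rho/(2\sqrt r)$, where $M$ does not depend on $\gamma$. We also divide $E$ into $O(n^r)$ pieces of diameter less than $\rho/(2n)$. Suppose that $\xi,\eta\in Z$ satisfy (\ref{cover}) with the same $\gamma$, and that their slopes and the points $\sigma_{\xi_i}(H_i(\gamma))$, $\sigma_{\eta_i}(H_i(\gamma))$ lie in the same pieces. Then (H2) gives $d(\sigma_\xi(t_n),\sigma_\eta(t_n))<\rho/2+\rho/2$.

So the points of $Z$ which satisfy (\ref{cover}) for a given $n$ are covered by $O(n^re^{sn})$ balls of radius $e^{-t_n}$. Summing over large $n$ gives $\Hdim Z\le s/(1-\kappa)$, and we let $\kappa\to0$.
\end{proof}

The lower bounds come from the following construction.

\begin{df}
A \emph{scheme} of slope $\theta$ and exponent $s$ consists of $(J,D)$-alphabets $A_1,A_2,\dots$, an increasing sequence $T_n\to\infty$ with $T_{n+1}/T_n\to1$, and for each $\omega=(a_n)\in\Sigma:=\prod_nA_n$ a sequence
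\[w_0=e,\qquad w_n=w_{n-1}a_nx_n,\]
where $x_n\in S\cup\{e\}$ depends only on $a_1,\dots,a_n$. We require that
\[\sup_{\omega\in\Sigma}\|H(w_n)-T_n\theta\|=o(T_n)\qquad\text{and}\qquad\sum_{k\le n}\log\#A_k\ge sT_n.\]
The scheme is \emph{bounded} if this supremum and the differences $T_{n+1}-T_n$ are bounded.
\end{df}

\begin{prp}\label{scheme}
Let $\theta\in E_\Gamma$, $s<\delta_\theta^J$ and $D>0$. Then there is a scheme of $(J,D)$-alphabets with slope $\theta$ and exponent $s$. If $\theta$ lies in the relative interior of $\ell_\Gamma$, there is a bounded one.
\end{prp}
\begin{proof}
Let $A^j$ be an alphabet given by Lemma~\ref{alphabet} for $\eps=1/j$, and let $L_j$ be the length of its vector. Choose integers $N_j\ge1$ with $N_jL_j\ge jL_{j+1}$. The sequence $(A_n)$ consists of $N_1$ copies of $A^1$, then $N_2$ copies of $A^2$, and so on. Let $v_n$ be the vector of $A_n$, and put $x_n:=e$ and $T_n:=\sum_{k\le n}\|v_k\|$. If $A_{n+1}=A^{j+1}$, then $T_{n+1}-T_n\le T_n/j$; hence $T_{n+1}/T_n\to1$. By (\ref{additive}),
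\[\|H(w_n)-T_n\theta\|\le\sum_{k\le n}\Big(c_1+1+\big\|v_k-\|v_k\|\theta\big\|\Big).\]
The $k$-th summand is $o(\|v_k\|)$, so the sum is $o(T_n)$. This proves the first assertion.

Now let $\theta$ be an interior point of $\ell_\Gamma$ in its linear span $V$. Choose $s'\in(s,\delta_\theta^J)$ and $\kappa\in(0,1)$ with $(1+\kappa)s\le s'$. Next choose $\eps\in(0,\kappa/4)$ such that $\ell_\Gamma$ contains all points of $V$ within distance $3\eps$ of $\kappa\theta$. Let $R$ be given by Lemma~\ref{approx} for $\eta=\eps/4$. By Lemma~\ref{alphabet} there is a $(J,D)$-alphabet $A$ whose vector $v$ has length $L$ with
\[\|v-L\theta\|\le\eps L,\qquad\log\#A\ge s'L,\qquad\eps L\ge2(2c_1+R+1).\]
We put $A_n:=A$ and $T_n:=n(1+\kappa)L$, so that $\sum_{k\le n}\log\#A_k\ge sT_n$. We choose the letters $x_n$ inductively so that
\begin{equation}\label{steer}
\|H(w_n)-T_n\theta\|\le\eps L.
\end{equation}

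This holds for $n=0$. Suppose it holds for $n-1$, and let $a_n\in A$. By (\ref{additive}) the vector $y:=T_n\theta-H(w_{n-1}a_n)$ satisfies
\[\|y-\kappa L\theta\|\le2\eps L+c_1+1\le3\eps L.\]
Let $z$ be the orthogonal projection of $y$ to $V$. Then $\|z-\kappa L\theta\|\le3\eps L$, so $z\in\ell_\Gamma$ and $\|z\|\le2L$. By Lemma~\ref{approx} we have $\|y-z\|\le c_1$, and there is $x_n\in S$ with $\|H(x_n)-z\|\le\eps L/2+R$. Using (\ref{additive}) once more, we get $\|H(w_n)-T_n\theta\|\le2c_1+\eps L/2+R\le\eps L$. This is (\ref{steer}).
\end{proof}

Fix a scheme of slope $\theta$. For $\omega\in\Sigma$ let $\xi_i(\omega):=\lim_nw_no_i$, and let $\xi(\omega)\in\partial X_\theta$ be the point with coordinates $\xi_i(\omega)$, $i\in I(\theta)$. The direction of $H(w_n)$ tends to $\theta$, so $w_no\to\xi(\omega)$. By (\ref{track}) we have $\xi(\omega)\in\Lrad$. If $\theta$ is regular, then (H1) gives
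\[d\big(w_no,\sigma_{\xi(\omega)}(T_n)\big)\le c_1+\|H(w_n)-T_n\theta\|.\]
So a bounded scheme of regular slope satisfies $\xi(\Sigma)\subset\Lur$.

Let $\nu$ be the product of the uniform probability measures on the sets $A_n$. A cylinder of length $n$ in $\Sigma$ has measure at most $e^{-sT_n}$.

\begin{lem}\label{mass}
Suppose that $J\subseteq I(\theta)$, $D\ge2\rho+6c+1$ and $0<s'<s$. Let $t$ be sufficiently large, and let $W\subset\Sigma$ be a set such that
\[d_j\big(\sigma_{\xi_j(\omega)}(t\theta_j),\sigma_{\xi_j(\omega')}(t\theta_j)\big)\le2\rho\qquad\text{for all }\omega,\omega'\in W,\ j\in J.\]
Then $W$ is contained in a cylinder of measure at most $e^{-s't}$.
\end{lem}
\begin{proof}
Choose $\kappa>0$ with $(1+2\kappa)s'\le s$, and let $n$ be maximal with $(1+\kappa)T_n\le t$. For large $t$ we have $T_n\ge t/(1+2\kappa)$. Since $\theta_j>0$ for $j\in J$, we also have $H_j(w_n)\le t\theta_j$ for all $j\in J$ and all $\omega$.

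Suppose that $\omega,\omega'\in W$ first differ at a position $k\le n$, with letters $a\ne a'$. Then $d_j(ao_j,a'o_j)>D$ for some $j\in J$, and $H_j(w_{k-1}a)\le H_j(w_n)\le t\theta_j$. By (\ref{track}) and Lemma~\ref{separate}(a), the two rays in $X_j$ are more than $2\rho$ apart at time $t\theta_j$. This contradicts the hypothesis. So $W$ lies in a cylinder of length $n$, whose measure is at most $e^{-sT_n}\le e^{-s't}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The upper bounds follow from Proposition~\ref{upper}, so it remains to prove the lower bound for a single slope $\theta$. There is nothing to prove if $\hd_\theta=0$. Otherwise let $0<s'<s<\hd_\theta$, and take a scheme of exponent $s$ with $J=I(\theta)$ and $D=2\rho+6c+1$.

For large $t$, Lemma~\ref{mass} applies to the preimage under $\xi$ of any ball $B(\eta,t)$. So a cover of $\xi(\Sigma)$ by small balls $B(\eta_k,t_k)$ yields a cover of $\Sigma$ by cylinders, and
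\[\sum_ke^{-s't_k}\ge\nu(\Sigma)=1.\]
Hence $\Hdim\xi(\Sigma)\ge s'$. Since $\xi(\Sigma)\subset\Lrad\cap\partial X_\theta$, the theorem follows as $s'\to\hd_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
A slope in the relative interior of $\ell_\Gamma$ is regular. The previous proof, applied to a bounded scheme, gives $\Hdim(\Lur\cap\partial X_\theta)\ge\delta_\theta$. Theorem~\ref{C} gives the reverse inequality for the larger set $\Lrad$, and it also gives $\Hdim\Lrad\le\delta(\Gamma)$.

Finally, let $\theta\in E_\Gamma$ be arbitrary and let $u$ lie in the relative interior of $\ell_\Gamma$. By Proposition~\ref{concave} we have $\Psi((1-t)\theta+tu)\ge(1-t)\delta_\theta$ for $t\in(0,1)$. So the supremum of the exponents of growth over the relative interior is $\delta(\Gamma)$, and $\Hdim\Lur\ge\delta(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
In a CAT$(-1)$ space, $d(\sigma_\xi(t),\sigma_\eta(t))\le\rho$ implies $(\xi|\eta)_o\ge t-\rho/2$. Conversely, $(\xi|\eta)_o\ge t$ implies $d(\sigma_\xi(t),\sigma_\eta(t))\le C_0$ for a universal constant $C_0$. Take $\rho>C_0\sqrt r$. Then the points of a set $B(\xi,t)\cap\partial X_\theta$ have mutual visual distances $O(e^{-t\min_i\theta_i})$. Also, every subset of $\partial X_\theta$ of visual diameter at most $e^{-t\max_i\theta_i}$ lies in a ball $B(\xi,t)$. So the two bounds follow from Theorems~\ref{C} and~\ref{D}.

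Suppose that $\Gamma$ acts properly on $X_j$, where $\theta_j$ is minimal. Then $\delta_\theta^{\{j\}}=\delta_\theta$ by Lemma~\ref{compare}. For $0<s'<s<\delta_\theta$ we take a scheme of exponent $s$ with $J=\{j\}$ and $D=2\rho+6c+1$, bounded if $\theta$ lies in the relative interior of $\ell_\Gamma$. Lemma~\ref{mass} applies to the preimage of any set of visual diameter at most $e^{-t\theta_j}$, for large $t$. As in the proof of Theorem~\ref{C} we conclude that $\dim_{\rm vis}\xi(\Sigma)\ge s'/\theta_j$.
\end{proof}

\section{Symmetric spaces of higher rank}\label{sSym}

Let $G$ be the identity component of a connected semisimple real algebraic group without compact factors, and let $\Gamma\subset G$ be discrete and Zariski dense. We fix decompositions $G=N\exp(\aL)K=K\exp(\aL^+)K$, where $\aL^+$ is the closed positive Weyl chamber and $N$ corresponds to the positive roots. We put $X=G/K$ and $o=eK$.

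Now $H(\gamma)\in\aL^+$ denotes the Cartan projection, so that $|\gamma|=\|H(\gamma)\|$, and $E$ is the set of unit vectors in $\aL^+$. A point $\xi$ has slope $\theta$ if $\sigma_\xi(t)=k\exp(t\theta)o$ for some $k\in K$. As in \cite{L04}, it is a radial limit point if some sequence $\gamma_no\to\xi$ stays at bounded distance from the union of the chambers $k\exp(\aL^+)o$ which contain $\sigma_\xi$. All other definitions are unchanged, with $d$ in place of $d_J$. We have $\delta(\Gamma)<\infty$, and $\|H(f\gamma f')-H(\gamma)\|\le|f|+|f'|$ for $f,f'\in G$.

We use the following standard facts \cite[Chapter 6]{BQ}. For each simple root $\alpha$ there is an irreducible representation $\pi_\alpha$ on a Euclidean space $V_\alpha$, with highest weight $\chi_\alpha$ and a one-dimensional highest weight space spanned by a unit vector $e_\alpha$. The group $K$ acts orthogonally, $\exp\aL$ acts by symmetric maps, and $\log\|\pi_\alpha(g)\|=\chi_\alpha(H(g))$. The $\chi_\alpha$ form a basis of $\aL^*$, and the common stabilizer of the lines $\RR e_\alpha$ is the minimal parabolic subgroup containing $N$. Moreover $\Gamma$ contains a loxodromic element $h$. For such an element, $[\pi_\alpha(h^n)]$ converges in $\mathbb P(\mathrm{End}\,V_\alpha)$ to the class of a rank one projection $P_\alpha=x_\alpha\otimes\phi_\alpha$.

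The first lemma is a variant of results in \cite{AMS,Be}.

\begin{lem}\label{symsemi}
There are a semigroup $S\subset\Gamma$, a finite set $\Lambda\subset\Gamma$ and $c_1>0$ such that Proposition~\ref{semigroup}(a) and (\ref{additive}) hold.
\end{lem}
\begin{proof}
Fix closed balls about $[x_\alpha]$ and $[\phi_\alpha]$ in $\mathbb P(V_\alpha)$ and $\mathbb P(V_\alpha^*)$ on which $\phi_\alpha$ and $x_\alpha$, respectively, do not vanish. Let $\eta$ be smaller than their radii. Let $\mathcal U_\alpha$ be the set of classes $[M]$ such that $M$ and its transpose induce maps from these balls into the concentric open balls of radius $\eta$. This set is open, contains $[P_\alpha]$ and is closed under products.

As $\eta\to0$ it shrinks to $[P_\alpha]$, because any limit has image $\RR x_\alpha$ and its transpose has image $\RR\phi_\alpha$. Since $P_\alpha^2\ne0$, for small $\eta$ there is $c_0>0$ such that $\|MM'\|\ge c_0\|M\|\|M'\|$ whenever $[M],[M']\in\mathcal U_\alpha$. Therefore the semigroup $S:=\{a\in\Gamma:[\pi_\alpha(a)]\in\mathcal U_\alpha\text{ for all }\alpha\}$ satisfies (\ref{additive}).

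As in the proof of Proposition~\ref{semigroup}, it remains to show that every sequence $(\gamma_n)\subset\Gamma$ has a subsequence with $f\gamma_nf'\in S$ for fixed $f,f'\in\Gamma$. We may assume that $[\pi_\alpha(\gamma_n)]\to[M_\alpha]$ for all $\alpha$. By irreducibility and Zariski density we can choose first $p\in\Gamma$ and then $q\in\Gamma$ such that $\phi_\alpha\big(\pi_\alpha(q)M_\alpha\pi_\alpha(p)x_\alpha\big)\ne0$ for all $\alpha$. Then $[\pi_\alpha(h^mq)M_\alpha\pi_\alpha(ph^m)]\to[P_\alpha]$ as $m\to\infty$. So for a suitable $m$ we have $h^mq\gamma_nph^m\in S$ for all large $n$.
\end{proof}

The second lemma replaces (\ref{track}).

\begin{lem}\label{chamber}
There is $c_2>0$ with the following property. If $a\in S$, $x\in S\cup\{e\}$ and $ax=k\exp(H(ax))l$ with $k,l\in K$, then $d\big(ao,k\exp(H(a))o\big)\le c_2$.
\end{lem}
\begin{proof}
Write $k^{-1}a=n\exp(v)k'$ with $n\in N$, $v\in\aL$ and $k'\in K$. Since $N$ fixes $e_\alpha$, we have $\|\pi_\alpha(a^{-1}k)e_\alpha\|=e^{-\chi_\alpha(v)}$. This norm is at least $e^{-\chi_\alpha(H(a))}$. Because $a^{-1}k=xl^{-1}\exp(-H(ax))$, it is at most $e^{\chi_\alpha(H(x)-H(ax))}$. So (\ref{additive}) shows that $v-H(a)$ is uniformly bounded.

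Put $n':=\exp(-v)n\exp(v)=\exp(-v)k^{-1}ak'^{-1}\in N$ and $e_\alpha^*:=\langle e_\alpha,\cdot\rangle$. Then $\|e_\alpha^*\circ\pi_\alpha(n')\|\le e^{\chi_\alpha(H(a)-v)}$ is uniformly bounded. The stabilizer of $(e_\alpha^*)_\alpha$ in $N$ is trivial, since it lies in the opposite minimal parabolic subgroup. Orbits of connected unipotent groups in linear representations are closed \cite[Theorem 3.1.4]{CG}. Hence the orbit map $n'\mapsto(e_\alpha^*\circ\pi_\alpha(n'))_\alpha$ is proper, and $n'$ lies in a fixed compact set. The assertion follows from $ao=k\exp(v)n'o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{F}]
Let $\xi$ be a radial limit point of slope $\theta$, with defining sequence $(\gamma_j)$. Then $H(\gamma_j)/|\gamma_j|\to\theta$, and $\gamma_jo$ lies at bounded distance from a point $k_j\exp(H(\gamma_j))o$ of a chamber containing $\sigma_\xi$. So for every $\eps>0$ there are infinitely many $n$ such that $d(\gamma o,\sigma_\xi(n))\le\eps n$ for some $\gamma\in\Gamma(\theta,\eps,n)$. A ball of radius $\eps n$ in $X$ is covered by $O(e^{C\eps n})$ sets of diameter less than $\rho$, where $C$ depends only on $X$. Letting $\eps\to0$ we obtain $\Hdim(\Lrad\cap\partial X_\theta)\le\delta_\theta$. Using all $\gamma\in\Gamma$ instead, we obtain $\Hdim\Lrad\le\delta(\Gamma)$.

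The only properties of $S$ used in Lemmas~\ref{alphabet} and~\ref{approx} and in Proposition~\ref{scheme} are those of Lemma~\ref{symsemi}. So for $0<s<\delta_\theta$ there is a scheme of slope $\theta$ and exponent $s$ with $D=2c_2+1$. It can be taken bounded if $\theta$ lies in the interior of $\ell_\Gamma$.

For $\omega\in\Sigma$ write $w_m=k_m\exp(H(w_m))l_m$, and choose an accumulation point $k$ of $(k_m)$. Lemma~\ref{chamber} gives $d\big(w_no,k\exp(H(w_n))o\big)\le c_2$ for all $n$. Let $\xi(\omega)$ be the endpoint of the ray $k\exp(t\theta)o$. Then
\begin{equation}\label{symtrack}
d\big(w_no,\sigma_{\xi(\omega)}(T_n)\big)\le c_2+\|H(w_n)-T_n\theta\|=o(T_n)
\end{equation}
uniformly in $\omega$. Hence $\xi(\omega)\in\Lrad\cap\partial X_\theta$, and $\xi(\omega)\in\Lur$ if the scheme is bounded.

We claim that $w_n$ determines $a_1,\dots,a_n$. Otherwise, after cancelling the common initial part, we would have $ax=a'x'$ with distinct letters $a,a'$ of one alphabet and $x,x'\in S\cup\{e\}$. Applying Lemma~\ref{chamber} to both sides with the same $k$ gives $d(ao,a'o)\le2c_2+1$, which is impossible.

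Now consider a ball $B(\eta,t)$, and let $n$ be maximal with $T_n\le t$, so that $T_n=t-o(t)$. If $\xi(\omega)\in B(\eta,t)$, then (\ref{symtrack}) gives $d(w_no,\sigma_\eta(t))=o(t)$. Since $\delta(\Gamma)<\infty$, this leaves $e^{o(t)}$ possibilities for $w_n$, uniformly in $\eta$. By the claim, the preimage of the ball lies in a union of cylinders of total measure at most $e^{-st+o(t)}$. As in the proof of Theorem~\ref{C} we conclude that $\Hdim\xi(\Sigma)\ge s$.

This proves the assertions on single slopes. Since $\Psi$ is concave \cite{Q1}, the equality $\Hdim\Lur=\delta(\Gamma)$ follows as in the proof of Theorem~\ref{D}.
\end{proof}

\end{document}
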